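\documentclass[11pt]{article}

\usepackage{amssymb,amsthm,amsmath,times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\sfE}{\mathsf{E}}
\newcommand{\sfP}{\mathsf{P}}
\newcommand{\G}{\Gamma}
\newcommand{\fin}{\nolinebreak\hspace{\stretch{1}}$\lhd$}

\begin{document}

\title{\textbf{A three-step solvable group with compression exponent zero in Lebesgue spaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short, self-contained proof of Austin's theorem that some
finitely-generated amenable group has compression exponent zero in
$L_p$ for every $1 \leq p < \infty$. The group is generated by three
explicit permutations and is three-step solvable.
\end{abstract}

\parskip 0pt

\tableofcontents

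\parskip 7pt

\section{Introduction}

Let $G$ be a finitely-generated group with word metric $\rho$, and let
$1 \leq p < \infty$. The \textbf{compression exponent}
$\alpha_p^\ast(G)$ is the supremum of the numbers $\alpha \geq 0$ such
that some map $f:G \to L_p$ and some constant $c > 0$ satisfy
\begin{equation}\label{eq:compression}
c\,\rho(g,h)^\alpha \leq \|f(g) - f(h)\| \leq \rho(g,h)
\qquad \forall g,h \in G.
\end{equation}
This invariant is due to Guentner and Kaminker~\cite{GueKam04}.
Arzhantseva, Guba and Sapir~\cite[Question 1.12]{ArzGubSap06} asked
whether $\alpha_2^\ast$ can vanish for an amenable group.
Austin~\cite{Aus11} showed that it can, by constructing four-step
solvable groups for which all the exponents $\alpha_p^\ast$ vanish. His
obstructions are Khot and Naor's quotients of Hamming cubes by
codes~\cite{KhoNao06}, and the bulk of his proof places infinitely many
of them in one group with uniformly bounded distortion.

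Other proofs follow from the work of Olshanskii and
Osin~\cite{OlsOsi13}, Bartholdi and Erschler~\cite{BarErs17}, and
Brieussel and Zheng~\cite{BriZhe21}. These papers go further, producing
amenable groups with arbitrarily slow compression. Like the earlier
non-amenable construction of Arzhantseva, Dru\c{t}u and
Sapir~\cite{ArzDruSap09}, they take as input a sequence of
bounded-degree finite Cayley graphs already known to embed badly, such
as expanders obtained from Property~(T). They then build a
finitely-generated group around that sequence.

Here we prove Austin's theorem directly, in the following form.

\begin{thm}\label{thm:main}
There is a finitely-generated group $\G$ that is three-step solvable,
hence amenable, and has $\alpha_p^\ast(\G) = 0$ for every
$p \in [1,\infty)$.
\end{thm}

The proof needs no existence theorem for expanders or good codes and no
embedding theorem for groups. Its analytic tools are Parseval's identity
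and H\"older's inequality. It also lowers the derived length from four
to three. We know of no earlier three-step example, although
in~\cite{BriZhe21} three-step solvable groups are used to realize every
value of $\alpha_2^\ast$ in $[2/3,1]$.

The idea is as follows. Consider the polynomials over $\bbF_2$ in $n$
variables that have degree less than $n$ in each variable. They form a
vector space $V_n$ of dimension $n^n$, spanned by the products
$y_1(x_1)\cdots y_n(x_n)$. The random walk on $V_n$ driven by these
products has spectral gap at least $2^{-n}$. Yet all the products are
made from a stock of at most $n2^n$ different factors. If one generator
of $\G$ stores the list of these factors and multiplies by them, then
each product becomes a word of length $\mathrm{O}(n^22^n)$. The spectral
gap now forces a $1$-Lipschitz map into $L_p$ to send a typical pair of
points of $V_n$ to within $\mathrm{O}(pn^24^n)$ of each other. On the
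other hand, $V_n$ has $2^{n^n}$ elements and balls in $\G$ grow at most
exponentially, so a typical pair is at distance at least of order $n^n$
in $\G$. Every positive power of $n^n$ eventually exceeds $n^24^n$, and
this proves the theorem.

Two things keep the argument short. We never need to determine the
metric that $\G$ induces on $V_n$, because the only lower bound on
distances comes from counting. Also, we can afford an exponentially
small spectral gap, and such a gap takes only a few lines to prove.

\textbf{Attributions}\quad The group is a variant of one due to
P.~Hall~\cite{Hal59}, in which a shift and a diagonal matrix of primes
act on $\bigoplus_\bbZ\mathbb{Q}$; we change the field and the diagonal
entries. Storing a sequence in a single generator is also the device of
Neumann and Neumann~\cite{NeuNeu59}, on which~\cite{OlsOsi13} builds.
Playing a spectral gap against volume growth is the argument of Linial,
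London and Rabinovich~\cite{LinLonRab95}, and the passage to all $p$ in
Lemma~\ref{lem:poincare} is Matou\v{s}ek's~\cite{Mat97}. The use of
$\bbF_2$-vector spaces as obstructions follows~\cite{KhoNao06,Aus11};
see~\cite{Ant26} for a recent Fourier-analytic argument of the same
kind in $\bbZ_2\wr\bbZ^2$. Lemma~\ref{lem:products} is the classical
bound on the minimum distance of a tensor product of codes. What is
contributed here is the choice and combination of these ingredients.
All the lemmas are proved in full below. \fin

\section{Background and notation}

We take $L_p = L_p(\Omega,\mu)$ to be a real Lebesgue space over any
measure space. This covers complex scalars too, since a complex $L_p$
space is isomorphic over $\bbR$ to a real one.

In a group with a given finite generating set, $|g|$ is the least length
of a word in the generators and their inverses that represents $g$, and
$\rho(g,h) := |g^{-1}h|$. A change of generating set changes $\rho$ by a
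bounded factor and so does not affect $\alpha_p^\ast$. Permutations are
composed from right to left.

We write $\bbF_2$ for the field with two elements, and $\sfP$ and $\sfE$
for probability and expectation. Spectral gaps will be expressed through
the following notion.

\begin{dfn}[Spread]
Let $V$ be a finite $\bbF_2$-vector space and let $\delta > 0$. A random
element $s$ of $V$ is \textbf{$\delta$-spread} if
$\sfP(\lambda(s) = 1) \geq \delta$ for every non-zero linear functional
$\lambda:V \to \bbF_2$.
\end{dfn}

\section{Using a spectral gap to bound compression}

The obstruction to good embeddings is the following standard Poincar\'e
inequality.

\begin{lem}\label{lem:poincare}
Let $V$ be a finite $\bbF_2$-vector space. Let $v$, $w$ and $s$ be
independent random elements of $V$, where $v$ and $w$ are uniform and
$s$ is $\delta$-spread. Then for every $p \in [1,\infty)$ and every
$f:V \to L_p$ we have
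\[\sfE\|f(v) - f(w)\|^p \leq (2p/\delta)^p\,\sfE\|f(v) - f(v+s)\|^p.\]
\end{lem}

\textbf{Proof}\quad\textbf{Step (i)}\quad We first show that every
$h:V \to \bbR$ satisfies
\begin{equation}\label{eq:L1}
2\delta\,\sfE|h(v) - h(w)| \leq \sfE|h(v) - h(v+s)|.
\end{equation}
Expand $h = \sum_\lambda \hat{h}(\lambda)(-1)^\lambda$, where $\lambda$
runs over the linear functionals on $V$. By Parseval's identity,
\begin{align*}
\sfE|h(v) - h(v+s)|^2
&= 4\sum_{\lambda}\hat{h}(\lambda)^2\,\sfP(\lambda(s) = 1)\\
&\geq 4\delta\sum_{\lambda \neq 0}\hat{h}(\lambda)^2
= 2\delta\,\sfE|h(v) - h(w)|^2.
\end{align*}
When $h$ takes values in $\{0,1\}$ this is~(\ref{eq:L1}). For general
$h$, apply that case to the indicator function of $\{h > r\}$ and
integrate over $r \in \bbR$.

\textbf{Step (ii)}\quad It suffices to prove the lemma for real-valued
$f$, since we may then apply it at each point of $\Omega$ and integrate.
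Let $\phi(r) := \mathrm{sign}(r)|r|^p$. By the intermediate value
theorem we may subtract a constant from $f$ so that $h := \phi\circ f$
has mean zero. Put
\[N := \big(\sfE|f(v)|^p\big)^{1/p}
\quad\hbox{and}\quad
D := \big(\sfE|f(v) - f(v+s)|^p\big)^{1/p}.\]
Since $\sfE h(w) = 0$, we have
$N^p = \sfE|h(v)| \leq \sfE|h(v) - h(w)|$. The mean value theorem gives
\[|\phi(r) - \phi(r')| \leq p\,|r - r'|\big(|r|^{p-1} + |r'|^{p-1}\big),\]
with the convention $0^0 = 1$. Since $v + s$ is also uniform,
(\ref{eq:L1}) and H\"older's inequality now yield
\[2\delta N^p \leq \sfE|h(v) - h(v+s)| \leq 2pDN^{p-1}.\]
Hence $N \leq pD/\delta$, and the triangle inequality gives
$(\sfE|f(v) - f(w)|^p)^{1/p} \leq 2N \leq 2pD/\delta$. \qed

We will apply this lemma to the subgroups provided by the next theorem.

\begin{thm}\label{thm:main2}
There is a three-step solvable group $\G$ with three generators that
contains, for every $n \geq 1$, a subgroup $V_n \cong \bbF_2^{n^n}$
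carrying a $2^{-n}$-spread random element $s$ all of whose values have
word length at most $6n^22^n$ in $\G$.
\end{thm}

\textbf{Proof of Theorem~\ref{thm:main} from
Theorem~\ref{thm:main2}}\quad Let $f:\G \to L_p$ be $1$-Lipschitz, let
$n \geq 2$, and let $v,w$ be independent uniform elements of $V_n$.
Writing $V_n$ additively, we have $\rho(v,v+s) = |s| \leq 6n^22^n$, so
Lemma~\ref{lem:poincare} gives
\[\sfE\|f(v) - f(w)\|^p \leq (12pn^24^n)^p.\]

As $\G$ has three generators, a closed ball of radius $r$ in $\G$ has at
most $7^r \leq 2^{3r}$ elements. For $r = n^n/6$ this is at most
$|V_n|^{1/2} \leq |V_n|/2$. Thus $\rho(v,w) > n^n/6$ with probability at
least $1/2$. Restricting the expectation above to this event, we find
$g,h \in V_n$ with
\begin{equation}\label{eq:pair}
\rho(g,h) > n^n/6 \quad\hbox{and}\quad \|f(g) - f(h)\| \leq 24pn^24^n.
\end{equation}
If $f$ satisfies~(\ref{eq:compression}), it follows that
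$c(n^n/6)^\alpha \leq 24pn^24^n$ for all $n \geq 2$. Taking
$n^{\mathrm{th}}$ roots shows that $n^\alpha$ is bounded, so
$\alpha = 0$. \qed

\section{Construction of the example}

\subsection{Some spaces of polynomials}

Let $K := \bbF_2(x_1,x_2,\ldots)$ be the field of rational functions in
countably many variables. For $1 \leq i \leq n$ let $W_{n,i} \subset K$
be the $\bbF_2$-span of $1,x_i,\ldots,x_i^{n-1}$. Let $V_n \subset K$ be
the $\bbF_2$-span of the $n^n$ monomials
\[x_1^{e_1}x_2^{e_2}\cdots x_n^{e_n},\qquad 0 \leq e_1,\ldots,e_n < n.\]
These monomials are linearly independent, so $\dim V_n = n^n$.

\begin{lem}\label{lem:products}
If $y_i \in W_{n,i}$, $1 \leq i \leq n$, are chosen uniformly and
independently, then $s := y_1y_2\cdots y_n$ is a $2^{-n}$-spread random
element of $V_n$.
\end{lem}

\textbf{Proof}\quad Given a non-zero linear functional $\lambda$ on
$V_n$, choose monomials $m_i \in W_{n,i}$ with
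$\lambda(m_1\cdots m_n) = 1$. For $0 \leq i \leq n$ let $E_i$ be the
event that
\[\lambda(y_1\cdots y_i\,m_{i+1}\cdots m_n) = 1,\]
so that $\sfP(E_0) = 1$. Fix any $y_1,\ldots,y_{i-1}$ for which
$E_{i-1}$ holds. The linear functional
$y \mapsto \lambda(y_1\cdots y_{i-1}\,y\,m_{i+1}\cdots m_n)$ on
$W_{n,i}$ is non-zero at $m_i$, so it equals $1$ on exactly half of
$W_{n,i}$. Therefore $\sfP(E_i) \geq \sfP(E_{i-1})/2$, and
$\sfP(\lambda(s) = 1) = \sfP(E_n) \geq 2^{-n}$. \qed

\subsection{The group}

The sets $B_n := (W_{n,1}\cup\cdots\cup W_{n,n})\setminus\{0\}$ increase
with $n$ and satisfy $|B_n| \leq n2^n$. Enumerate their union as
$u_1,u_2,\ldots$ by listing first $B_1$, then $B_2\setminus B_1$, and so
on. Each element of $B_n$ is then $u_k$ for some $1 \leq k \leq n2^n$.
Put $u_j := 1$ for $j \leq 0$.

Define permutations $t$, $b$ and $a_v$ (for $v \in K$) of the set
$K\times\bbZ$ by
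\[t(z,j) := (z,j+1),\qquad b(z,j) := (u_jz,j),\]
\[a_v(z,j) := \begin{cases}(z+v,0) & \hbox{if } j = 0,\\
(z,j) & \hbox{if } j \neq 0.\end{cases}\]
The map $v \mapsto a_v$ is an injective homomorphism on the additive
group of $K$. Our group is
\[\G := \langle a_1,b,t\rangle,\]
with the word metric given by these three generators.

\begin{lem}\label{lem:short}
If $y_1,\ldots,y_n \in B_n\cup\{0\}$, then $a_{y_1\cdots y_n}$ lies in
$\G$ and has word length at most $6n^22^n$.
\end{lem}

\textbf{Proof}\quad Since $a_0$ is the identity, we may assume that no
$y_i$ is zero. For $k \geq 1$ the element $b_k := t^{-k}bt^k$ has length
at most $2k+1$ and acts by $(z,j) \mapsto (u_{j+k}z,j)$. Consequently
\[b_k\,a_v\,b_k^{-1} = a_{u_kv}\qquad\forall v \in K.\]
Starting from $a_1$, we reach $a_{y_1\cdots y_n}$ by $n$ such
conjugations, each with $k \leq n2^n$. The resulting word has length at
most $1 + n(4n2^n + 2) \leq 6n^22^n$. \qed

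\subsection{Completion of the proof}

\textbf{Proof of Theorem~\ref{thm:main2}}\quad Every element of $\G$ has
the form
\[(z,j) \mapsto (c_jz + d_j,\,j+k)\qquad
\hbox{with } c_j \in K^\times,\ d_j \in K,\ k \in \bbZ,\]
because such permutations form a group containing the three generators.
Reading off $k$ is a homomorphism $\G \to \bbZ$. On its kernel, reading
off $(c_j)_j$ is a homomorphism to the Abelian group $(K^\times)^\bbZ$.
The kernel of this second homomorphism consists of maps
$(z,j) \mapsto (z+d_j,j)$, which commute with one another. So $\G$ is
three-step solvable.

Each basis monomial of $V_n$ is a product of $n$ elements of $B_n$.
Lemma~\ref{lem:short} therefore shows that $v \mapsto a_v$ identifies
$V_n$ with a subgroup of $\G$. The random element $s$ of
Lemma~\ref{lem:products} is $2^{-n}$-spread, and its values have length
at most $6n^22^n$ by Lemma~\ref{lem:short}. \qed

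\section{Further questions}

By~(\ref{eq:pair}), for arbitrarily large $R$ a Lipschitz map
$\G \to L_p$ sends some pair of points at distance more than $R$ to
points at distance $\exp(\mathrm{O}(\log R/\log\log R))$. We chose the
parameters for simplicity and have not tried to optimize this rate.

\textbf{Question}\quad How slowly can the best compression into Hilbert
space grow for a finitely-generated three-step solvable group?

The elementary amenable groups of~\cite{OlsOsi13} embed poorly into
every uniformly convex Banach space. Our argument does not give this,
because the proof of Lemma~\ref{lem:poincare} reduces to real-valued
functions.

\textbf{Question}\quad Does $\G$ have compression exponent zero in every
uniformly convex Banach space?

\end{document}
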